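\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\aaaa}{{\mathbb A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\srA}{{\mathscr A}}
\newcommand{\srC}{{\mathscr C}}
\newcommand{\srG}{{\mathscr G}}
\newcommand{\srR}{{\mathscr R}}
\newcommand{\Mtilde}{\widetilde{M}}
\newcommand{\fp}{{\mathfrak p}}
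\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\iP}{{}^{i}\!P}
\newcommand{\iF}{{}^{i}\!F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}

\title[Twistor geometry in any rank and dimension]{The twistor geometry of parabolic structures in any rank and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the complement of a simple normal crossings divisor in a smooth projective variety. We construct a Deligne-Hitchin twistor space for $X$ in which every tame harmonic bundle has a preferred section. There is no condition on the rank, the KMS spectrum, the nilpotent parts of the residues, or irreducibility. The formal neighborhood of the section carries a canonical mixed twistor structure. The weights of the relative tangent bundle lie between $0$ and $2m$, where $m$ is the size of the largest Jordan block of a graded residue. On a curve we compute all their multiplicities: the weights are confined to $0,1,2$ exactly when the graded residues are semisimple.
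\end{abstract}

\maketitle

\section{Introduction}

Hitchin's hyperk\"ahler moduli space \cite{Hitchin} has a twistor space, which Deligne described by glueing the moduli spaces of $\lambda$-connections on a compact curve and on its complex conjugate \cite{hfnac}. Simpson extended this picture to rank two bundles on an open curve \cite{ranktwo}, and later to any rank \cite{opencurve}, under a genericity hypothesis on the harmonic bundle. The purpose of this paper is to remove that hypothesis, and also the restriction to curves.

We begin by recalling the setting and the earlier work. The results are stated in \S\ref{secresults}.

\subsection{Preferred sections and weights}

A harmonic bundle $(E,\partial,\overline{\partial},\varphi,\varphi^{\dagger},h)$ determines, for each $\lambda\in\aaaa^1$, a holomorphic bundle with flat $\lambda$-connection
\begin{equation}
\label{family}
\Ee^{\lambda}=(E,\overline{\partial}+\lambda\varphi^{\dagger}),\qquad \nabla=\lambda\partial+\varphi .
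\end{equation}
Together with the corresponding family on the conjugate variety, this gives a \emph{preferred section} of the twistor space over $\pp^1$. For a compact curve, the normal bundle of such a section in the smooth locus is a sum of copies of $\Oo(1)$.

A \emph{mixed twistor structure} (MTS) is a vector bundle on $\pp^1$ with an increasing filtration $W$ by subbundles, such that $Gr^W_k$ is a sum of copies of $\Oo(k)$ \cite{mts}. These form an abelian tensor category. Morphisms are strict and have constant rank, so exactness may be tested at one point of $\pp^1$. Every bundle on $\pp^1$ admits some such filtration; the content of the theorems below is that a specified filtration has this property.

\subsection{The quasi-projective case}

Throughout, $Y$ is a connected smooth projective variety of dimension $d$, and $D=\bigcup D_i$ is a simple normal crossings divisor with irreducible components $D_i$. Put $X=Y-D$ and fix $x\in X$. A bar denotes the complex conjugate variety.

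A tame harmonic bundle on $X$ has a \emph{KMS spectrum} along each $D_i$. It consists of the pairs $u=(a,\alpha)\in\rr\times\cc$, where $a$ is a parabolic level of the Higgs bundle and $\alpha$ is an eigenvalue of the residue on the graded piece of level $a$. (We say ``level'' for parabolic weights, and keep ``weight'' for twistor structures.) At other values of $\lambda$ the level and the eigenvalue are \cite{Mochizuki,Sabbah}
\begin{equation}
\label{pe}
\fp(\lambda,u)=a+2\re(\lambda\overline{\alpha}),\qquad
\fe(\lambda,u)=\alpha-a\lambda-\overline{\alpha}\lambda^2 .
\end{equation}
For each $\lambda$ the map $u\mapsto(\fp,\fe)$ is an $\rr$-linear bijection. As $\lambda$ moves, levels cross and eigenvalues become resonant, so one cannot stay in a single moduli space of parabolic connections.

After treating rank one in \cite{weighttwo}, Simpson \cite{ranktwo} dealt with this difficulty by letting an \'etale \emph{Hecke-gauge groupoid} act on the space of framed logarithmic $\lambda$-connections with complete flags. He assumes that $X$ is a curve, that the rank is two, that the spectral curve is irreducible, and that the KMS spectrum has no multiplicities. He obtains a preferred section whose normal bundle is an MTS with weights $0,1,2$. In \cite{opencurve} he treats any rank and the whole formal neighborhood, keeping the other assumptions. These assumptions exclude every variation of Hodge structure of rank at least two, and every harmonic bundle whose graded residues have a nilpotent part.

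For projective $X$, the formal neighborhoods were studied in \cite{mts,EyssidieuxSimpson}. For open $X$ of any dimension, Bakker, Brunebarbe and Tsimerman \cite{BBT} put mixed twistor structures on deformation rings of semisimple local systems. Under a (quasi-)unipotence condition on the local monodromy, they relate these to a Deligne-Hitchin space of logarithmic $\lambda$-connections without parabolic structure; see also \cite{Bakker,Tran}. In that situation the residues of the Higgs field are nilpotent, so the levels in \eqref{pe} do not move.

\subsection{Arbitrary tame harmonic bundles}
\label{secresults}

We use flags of all types at once. We also keep the real levels in the moduli problem, but only as discrete labels. An arrow of our Hecke-gauge groupoid is a \emph{change of levels}: it moves the generalized eigenspaces of the graded residues to new levels, in any way that keeps the order of those having the same eigenvalue. Such an arrow may refine or coarsen the flags.

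Fix a rank $r$. A parabolic $\lambda$-connection is called \emph{rigid} if it has no nonzero endomorphism vanishing at $x$. This is automatic for $\lambda\neq 0$.

\begin{theorem}
\label{mainspace}
Rigid framed parabolic $\lambda$-connections of rank $r$ have a moduli space $\Mtilde_{\rm Hod}(X)\to\aaaa^1$, which is a locally separated algebraic space, locally of finite type. The changes of levels form an \'etale analytic groupoid $\srG_{\rm Hod}$ on it. Over $\lambda\neq 0$ there is a Riemann-Hilbert equivalence
$$
(\Mtilde_{\rm Hod}(X),\srG_{\rm Hod})_{\lambda\neq0}\;\cong\;\Gm\times(\Mtilde_B,\srG_B)
$$
with a groupoid of framed filtered local systems, which is the same for $X$ and $\overline{X}$.
\end{theorem}

Deligne's glueing then gives an \'etale groupoid $M_{\rm DH}=(\Mtilde_{\rm DH},\srG_{\rm DH})$ over $\pp^1$. It may be singular.

\begin{theorem}
\label{maintwistor}
Every tame harmonic bundle of rank $r$ on $X$, with a framing at $x$, defines a section $\rho:\pp^1\to M_{\rm DH}$ extending \eqref{family}. Let $\fm$ be the ideal of this section, and consider the sheaves of algebras $A_n=\Oo_{M_{\rm DH}}/\fm^n$ on $\pp^1$.

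Each $A_n$ is locally free. It has a unique filtration $W$ making it an algebra in the category of MTS, such that the universal family over $A_n$ is an admissible variation of mixed twistor structure whose fiber at $x$ is $(A_n,W)^{\oplus r}$. The maps $A_{n+1}\to A_n$ are morphisms of MTS.
\end{theorem}

Admissibility is recalled in \S\ref{secadm}. By the theorem, the relative Zariski tangent spaces along $\rho$ form an MTS
$$
T_{\rho}=(\fm/\fm^2)^{\ast}.
$$
To describe it, let $E_{i,u}$ be the generalized eigenspace belonging to the KMS element $u$ at a general point of $D_i$. Put
$$
\fl_i=\bigoplus_{u \bmod \zz\times\{0\}}End(E_{i,u}),
$$
and let $N_i\in\fl_i$ be the nilpotent part of the residue. Let $m\geq 1$ be the largest size of a Jordan block of any $N_i$. Let $b_k$ be the total number of Jordan blocks of size $k+1$ of the operators ${\rm ad}\,N_i$ on the $\fl_i$. Finally, let $c$ be the dimension of the endomorphism algebra of the harmonic bundle.

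\begin{theorem}
\label{maintangent}
The weights of $T_{\rho}$ lie in $[0,2m]$. More precisely:
\begin{enumerate}
\item $W_0T_{\rho}$ consists of the changes of framing, and has rank $r^2-c$.
\item $W_1T_{\rho}$ consists of the deformations that preserve, to first order, the conjugacy classes of the graded residues.
\item $\rk Gr^W_{k+2}T_{\rho}\leq b_k$ for $k\geq0$.
\item If $X$ is a curve and $D\neq\emptyset$, then $M_{\rm DH}\to\pp^1$ is smooth along $\rho$, and
$$
Gr^W_2T_{\rho}\cong\Oo(2)^{b_0-c},\qquad Gr^W_{k+2}T_{\rho}\cong\Oo(k+2)^{b_k}\quad(k\geq1).
$$
In particular the weights are at most $2$ if and only if all the $N_i$ vanish. Otherwise the top weight is exactly $2m$.
\end{enumerate}
\end{theorem}

If the KMS spectrum has no multiplicities then $N_i=0$, and (2) says that the eigenvalues are preserved. On a curve this is the weight filtration of \cite{ranktwo,opencurve}. For the uniformizing rank two variation of Hodge structure on $\pp^1-\{0,1,\infty\}$, on the other hand, we get
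$$
Gr^WT_{\rho}\cong\Oo^{3}\oplus\Oo(2)^{2}\oplus\Oo(4)^{3}.
$$
Its symmetric powers show that the weight $2r$ occurs for every $r\geq 2$.

Another consequence is a parabolic version, for framed objects with unconstrained residues, of Simpson's isosingularity principle \cite{moduli}. For nilpotent residues see \cite{BBT,Tran}.

\begin{corollary}
\label{isosing}
The complete local rings of the fibers of $M_{\rm DH}$ at the points $\rho(\lambda)$, $\lambda\in\pp^1$, are all isomorphic. In particular, the parabolic Higgs bundle and the filtered local system of a tame harmonic bundle have isomorphic framed deformation rings.
\end{corollary}

Section \ref{secconn} constructs the space and the sections. Section \ref{seccoh} treats the mixed twistor structures. Its Hodge-theoretic input is Mochizuki's theory of mixed twistor $\mathcal D$-modules \cite{MochizukiMTM}. Mochizuki had suggested using this theory for the tangent bundle, as is reported in \cite{ranktwo}, where the comparison with the moduli space is left open. We make the comparison by building the universal deformation out of iterated universal extensions, simultaneously for all $\lambda$. Universal extensions are a familiar tool for unipotent fundamental groups, see for example \cite{Hadian}. The idea that the universal deformation should be a mixed variation comes from \cite{EyssidieuxSimpson,BBT}.

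\section{Parabolic connections}
\label{secconn}

Let $S$ be a scheme or an analytic space, possibly nonreduced, with a function $\lambda$. A \emph{parabolic $\lambda$-connection} over $S$ is a locally free $\Oo_{Y\times S}(\ast D)$-module $E$, with a flat relative $\lambda$-connection $\nabla$ and increasing filtrations $\iP_a$ ($a\in\rr$), one for each $D_i$. The $\iP_a$ are required to be stable under $\nabla_v$ for logarithmic vector fields $v$, and to equal $E$ away from $D_i$. Near each point $(y,s)$ there must exist an \emph{adapted frame} $e_1,\ldots,e_r$, with \emph{levels} $a_{ij}\in\rr$. This means that for each $D_i=\{z_i=0\}$ through $y$,
$$
\iP_a=\bigoplus_j z_i^{-\lfloor a-a_{ij}\rfloor}\,\Oo(\ast(D-D_i))\,e_j .
$$
For $\ba=(a_i)$ put $P_{\ba}=\bigcap_i\iP_{a_i}$; this is a vector bundle with a logarithmic $\lambda$-connection. Morphisms are horizontal and preserve the filtrations. A short sequence is \emph{exact} if it is exact on every $P_{\ba}$. A \emph{framing} is a trivialization of $E|_{\{x\}\times S}$.

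We shall use the following criterion. At $(y,s)$, keeping only the indices $i$ with $y\in D_i$, consider the \emph{graded fibers}
$$
G_{\ba}=P_{\ba}\Big/\Big(\fm_{(y,s)}P_{\ba}+\sum_{\ba'\leq\ba,\ \ba'\neq\ba}P_{\ba'}\Big),\qquad -1<a_i\leq0 .
$$
Then \emph{any lifts to the $P_{\ba}$ of bases of the $G_{\ba}$ form an adapted frame}. Indeed, the matrix comparing them with an adapted frame preserves all the $P_{\ba}$. At $(y,s)$ it is block triangular with invertible diagonal blocks, so its determinant is a unit. In particular, a complex $0\to E'\to E\to E''\to 0$ is exact if and only if it is exact on all graded fibers.

\begin{proposition}
\label{moduli}
Rigid framed parabolic $\lambda$-connections of rank $r$ are represented by a locally separated algebraic space $\Mtilde_{\rm Hod}(X)$, locally of finite type. Its analytification represents the analytic moduli functor.
\end{proposition}
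\begin{proof}
The levels modulo $\zz$ are locally constant in a family, so we fix them and take a disjoint union at the end. An object is then given by finitely many vector bundles $P_{\ba}$, maps between them, connections and a framing, subject to closed conditions and to the existence of adapted frames. The last condition is open, by Nakayama's lemma and the properness of $Y$. Hence the usual construction from Quot schemes gives an algebraic stack locally of finite type. The same construction represents the analytic functor, as in \cite[I, \S5]{moduli}. Rigidity is an open condition, and rigid framed objects have trivial automorphism group schemes. So we obtain an algebraic space.

Given two families over $S$, the morphisms between them form a linear scheme over $S$. Evaluation at $x$ maps it linearly to $\Mat_r\times S$. This map is injective over any point where the two objects are isomorphic, so it is a closed immersion near that point. The framed isomorphisms form an open subset of the preimage of the identity matrix. Thus the diagonal is an immersion.
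\end{proof}

From now on we work analytically, and analytic spaces are not assumed Hausdorff. For maps and equivalences of \'etale groupoids we follow \cite{ranktwo}. In particular, a map to a groupoid consists of local maps to the space of objects, related by a cocycle of arrows.

\subsection{The Hecke-gauge groupoid}

Let $E$ be a parabolic $\lambda$-connection over a germ $(S,s)$, and put $R=\Oo_{S,s}$. Fix $i$. The local operator $\vartheta=\nabla_{z_i\partial/\partial z_i}$ induces the residue on $Gr_a=\iP_a/\iP_{<a}$. Its characteristic polynomial $\chi_a$ has coefficients in $R$, because $D_i$ is compact and connected. By Hensel's lemma,
$$
\chi_a=\prod_{\alpha\in\cc}\chi_{a,\alpha},\qquad Gr_a=\bigoplus_{\alpha\in \cc}Gr_{a,\alpha},
$$
where $\chi_{a,\alpha}(t)$ reduces at $s$ to a power of $t-\alpha$. Let $\Sigma_i$ be the set of $(a,\alpha)$ with $Gr_{a,\alpha}\neq0$. It is a finite union of orbits under translation by $\zz\cdot(1,-\lambda(s))$.

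A \emph{change of levels} at $s$ is a collection of functions $w:\Sigma_i\to\rr$, one for each $i$, such that
$$
w(a+1,\alpha-\lambda(s))=w(a,\alpha)+1,\qquad a<a'\ \Rightarrow\ w(a,\alpha)<w(a',\alpha).
$$
Note that $|w(a,\alpha)-a|$ is bounded, say by $C$. Viewed as maps $(a,\alpha)\mapsto(w(a,\alpha),\alpha)$, changes of levels can be composed and inverted.

\begin{lemma}
\label{change}
For each $i$ and $b\in \rr$ there is a unique $\vartheta$-stable subsheaf of $R$-modules $\iP^w_b\subset E$, lying between two steps of $\iP$, whose graded piece in each $Gr_a$ is
$$
\bigoplus_{\alpha\,:\,w(a,\alpha)\leq b}Gr_{a,\alpha}.
$$
These filtrations define a parabolic $\lambda$-connection $E^w$, with $Gr_{w(a,\alpha),\alpha}(E^w)=Gr_{a,\alpha}(E)$. The construction is compatible with base change and composition, and $E^w$ has the same endomorphisms as $E$. A short exact sequence stays exact under a change of levels of its middle term.
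\end{lemma}
\begin{proof}
Work in local coordinates. A quotient $\iP_{a''}/\iP_{a'}$ is killed by the product of the $\chi_a(\vartheta)$ for $a'<a\leq a''$. It therefore splits into \emph{$\alpha$-components}, with projectors in $R[\vartheta]$. The $\alpha$-component is filtered by $\iP$, with graded pieces $Gr_{a,\alpha}$. Any $R[\vartheta]$-submodule is the sum of its components. Since $w(\cdot,\alpha)$ is increasing, the condition on $\iP^w_b$ says precisely that its $\alpha$-component is a specified step of this filtration. Taking $a'<b-C$ and $a''>b+C$, we get existence and uniqueness.

Functions of the other coordinates, and derivatives in their directions, commute with $\vartheta$ and preserve $\iP$. So they preserve $\iP^w_b$. Multiplication by $z_i$ sends the $\alpha$-component to the $(\alpha+\lambda(s))$-component and lowers levels by $1$, so it maps $\iP^w_b$ to $\iP^w_{b-1}$. Hence $\iP^w_b$ is an $\Oo$-module stable under all logarithmic derivatives. By uniqueness it does not depend on the coordinates.

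We next find adapted frames. It is enough to change one filtration $\iP$ at a time. The operator $\vartheta$ acts on the graded fibers $G_{\ba}$. Choose bases of generalized eigenvectors, with eigenvalues $\alpha_j$, and lift them to an adapted frame $e_j$. Applying projectors in $R[\vartheta]$, we can arrange that $e_j$ lies in the $\alpha_j$-component modulo $\iP_{a_{ij}-2C-1}$. This does not alter its class in $G_{\ba}$, so the frame is still adapted to $P$. Now give $e_j$ the $i$-th level $w(a_{ij},\alpha_j)$. The filtration so defined is contained in $\iP^w$, and each of its steps has the required graded pieces in the $Gr_a$. It is therefore equal to $\iP^w$.

For a short exact sequence these frames may be chosen compatibly, which proves the last assertion. The remaining assertions hold because, on each $\alpha$-component, $\iP^w$ is just $\iP$ renumbered.
\end{proof}

A change of levels at $s$ \emph{propagates} to nearby points $s'$: put $w(a,\alpha')=w(a,\alpha)$ whenever $\alpha'$ is a root of $\chi_{a,\alpha}$ at $s'$. The order condition is automatic for levels more than $2C$ apart. Up to translation only finitely many other pairs of polynomials $\chi_{a,\alpha}$ need to be considered, and those which are coprime at $s$ stay coprime nearby. So the order condition holds at $s'$. By uniqueness in Lemma \ref{change}, the germ of $E^w$ at $s'$ is given by the propagated change of levels.

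Let $\srG_{\rm Hod}$ be the set of pairs $(p,w)$, with $p\in\Mtilde_{\rm Hod}(X)$ and $w$ a change of levels at $p$. The source is $p$, and the target is $p^w$ with the same framing. Propagation makes $\srG_{\rm Hod}$ an analytic space \'etale over the source. Applying Lemma \ref{change} to the universal family at $p$ and at $p^w$, we see that the target map is holomorphic and locally invertible. Thus $\srG_{\rm Hod}$ is an \'etale groupoid.

\begin{remark}
Suppose $X$ is a curve and the flags of $E$ and $E^w$ are complete. The changes of levels of $E$ form an open convex set. Along a general path from the identity to $w$, two things can happen: a level crosses an integer, or two levels with different eigenvalues cross each other. These are the Hecke transformations and the permutations which generate Simpson's groupoid. So his construction corresponds to an open part of ours. Auxiliary real levels already appear in his treatment of the Riemann-Hilbert map in \cite{opencurve}.
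\end{remark}

\subsection{The Riemann-Hilbert equivalence}

A \emph{filtered local system} over $(S,s)$ is a local system $L$ of free $R$-modules on $X$, with a finite increasing filtration $\iF_b$ ($b\in\rr$) by local subsystems on a punctured neighborhood of each $D_i$. At each $y\in D$ we require that the module $L_y$ of multivalued sections near $y$ have a basis splitting all the $\iF$ with $y\in D_i$. Graded fibers, and hence exact sequences, are defined as above.

The local monodromy $\gamma_i$ around $D_i$ decomposes $L$ near $D_i$ into summands $L^{\omega}$, indexed by its eigenvalues $\omega$ at $s$. Write $Gr_{b,\omega}$ for the graded pieces of $L^{\omega}$. Lifting bases of the graded fibers shows that the splitting basis of $L_y$ may be chosen inside the joint summands. A \emph{change of levels} is now a strictly increasing renumbering of the jumps of $\iF$ on each $L^{\omega}$.

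Framed filtered local systems are parametrized by a space $\Mtilde_B$. It is a disjoint union of locally closed subschemes of products of $Hom(\pi_1(X,x),GL_r)$ with flag varieties. Indeed, the splitting condition says that certain tuples of flags lie in specified $GL_r$-orbits. Changes of levels propagate and form an \'etale groupoid $\srG_B$. Passing to $\overline{X}$ only replaces $\gamma_i$ by $\gamma_i^{-1}$, so it does not affect $(\Mtilde_B,\srG_B)$.

The following is the correspondence of \cite{hbnc}, with parameters and in any dimension. We write $\ii=\sqrt{-1}$.

\begin{proposition}
\label{RH}
Suppose $\lambda(s)\neq0$. Taking flat sections gives an equivalence between parabolic $\lambda$-connections and filtered local systems over $(S,s)$. It is compatible with base change, exact sequences and changes of levels. The piece $Gr_{a,\alpha}$ corresponds to $Gr_{b,\omega}$, where
$$
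b=a+\re(\alpha/\lambda(s)),\qquad\omega=\exp(-2\pi\ii\,\alpha/\lambda(s)),
$$
and on it $\gamma_i$ corresponds to $\exp(-2\pi\ii\,\vartheta/\lambda)$.
\end{proposition}
\begin{proof}
Dividing $\nabla$ by $\lambda$, we may assume $\lambda=1$. We construct the inverse functor. Suppose $D=\{z_1\cdots z_l=0\}$ near $y$. Let $\alpha\in\cc^l$, and let $v\in L_y$ lie in the joint summand with eigenvalues $\omega_i=e^{-2\pi\ii\alpha_i}$. On this summand write $\gamma_i=e^{-2\pi\ii\Theta_i}$, using the branch of the logarithm for which $\Theta_i$ has eigenvalue $\alpha_i$ at $s$. Then
$$
v[\alpha]=z_1^{\Theta_1}\cdots z_l^{\Theta_l}v
$$
is a single-valued section of $L\otimes_R\Oo$, and $v[\alpha+k]=z^kv[\alpha]$ for $k\in\zz^l$. Let $P_{\ba}$ be generated by the $v[\alpha]$ with $v\in\bigcap_i\iF_{a_i+\re\alpha_i}$. A splitting basis $v_j$ gives an adapted frame $v_j[\alpha_j]$, and one reads off that
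\begin{equation}
\label{recover}
v\in\iF_b\iff v[\alpha]\in\iP_{b-\re\alpha_i}.
\end{equation}
The $\Theta_i$ commute and preserve the filtrations. Hence the connection is logarithmic, and the construction is compatible with changes of coordinates and of $y$.

The functor is fully faithful by \eqref{recover}. The map $v\mapsto v[\alpha]$ identifies graded pieces and graded fibers, so exact sequences correspond. The frame $v_j[\alpha_j]$ is of the kind used in the proof of Lemma \ref{change}, so changes of levels correspond.

For essential surjectivity we may therefore first change the levels of $E$. Choose $t\in\rr$ different from all the numbers $-\re\alpha$, and take
$$
w(a,\alpha)=-\re\alpha+\epsilon\,(a+\re\alpha)
$$
with $\epsilon>0$ small. All residual eigenvalues of the lattice $P^w_{(t,\ldots,t)}$ then satisfy $-\re\alpha\in(t-1,t)$. So this lattice is Deligne's extension \cite[II.5]{Deligne}: it has a local frame in which
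$$
\nabla=d+\sum\Theta_i\,dz_i/z_i
$$
with $\Theta_i$ matrices over $R$. Parameters cause no difficulty here. The power series for the frame involves only the inverses of the operators $k+{\rm ad}\,\Theta_i$ for $k\geq1$, and the usual estimates apply with coefficients in a Banach algebra of functions on $S$.

The filtration $\iP^w$ amounts to a flag of subbundles over $D_i\times S$, stable under the residue and the induced logarithmic connection. Each such subbundle has a normal form of the same kind. The Taylor coefficients of positive degree of its inclusion vanish, since no two residual eigenvalues differ by a nonzero integer. So the flags are constant in our frame. They have a common splitting at $y$, and thus come from a filtered local system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainspace}]
Only the last assertion remains. Proposition \ref{RH} gives a bijection $RH$ from the points of $\Mtilde_{\rm Hod}(X)_{\lambda\neq0}$ to those of $\Gm\times\Mtilde_B$. It also gives an isomorphism of germs $\phi_p$ at each point $p$, and these isomorphisms match the arrows of the two groupoids. Let $p'$ be near $p$. By \eqref{recover}, the germ of $\phi_p$ at $p'$ differs from $\phi_{p'}$ by a change of levels. This change adds $\re(\alpha'/\lambda(p')-\alpha/\lambda(p))$ on the summand belonging to an eigenvalue $\alpha'$ near $\alpha$. Hence on overlaps the $\phi_p$ differ by sections of $\srG_B$, and together they define an equivalence.
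\end{proof}

\subsection{The twistor space and its preferred sections}

Use the coordinate $\mu=\lambda^{-1}$ on the second chart of $\pp^1$, and put
$$
\Mtilde_{\rm DH}=\Mtilde_{\rm Hod}(X)\sqcup\Mtilde_{\rm Hod}(\overline{X}).
$$
The groupoid $\srG_{\rm DH}$ consists of the two Hecke-gauge groupoids, together with arrows between the two charts. If $\lambda(p)\mu(q)=1$, the arrows between $p$ and $q$ are the arrows of $\srG_B$ between their framed filtered local systems.

Let $V$ be a locally free $\Oo(\ast D)$-module with flat $\lambda$-connection on $Y\times\Omega$, where $\Omega\subset\aaaa^1$ is open. Following Mochizuki, a \emph{KMS structure} at $\lambda_0\in\Omega$ is a parabolic structure $P^{\lambda_0}$ on the germ of $V$ at $\lambda_0$, such that every $\chi_a(t)$ is a product of factors $t-\fe(\lambda,u)$ with $\fp(\lambda_0,u)=a$. We call $V$ a \emph{KMS family} if it has one at each point of $\Omega$. The basic theorem is as follows.

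\begin{theorem}[Mochizuki {\cite[Chapter 8]{Mochizuki}}]
\label{prolong}
For a tame harmonic bundle, the sections of \eqref{family} with polynomial growth along $D$, locally uniformly in $\lambda$, form a KMS family over $\aaaa^1$. The restriction of $P^{\lambda_0}$ to $\lambda=\lambda_0$ is the filtration by order of growth with respect to $h$.
\end{theorem}

The next lemma puts some standard properties of KMS structures into our language.

\begin{lemma}
\label{kms}
\begin{enumerate}
\item Horizontal maps preserve KMS structures. In particular $P^{\lambda_0}$ is unique.
\item If $P^{\lambda_0}$ exists, then $P^{\lambda_1}$ exists for $\lambda_1$ near $\lambda_0$. It is obtained from $P^{\lambda_0}$ by the change of levels $(\fp(\lambda_0,u),\fe(\lambda_1,u))\mapsto\fp(\lambda_1,u)$.
\item If $\lambda_0\neq0$, the filtrations $\iF$ corresponding to $P^{\lambda_0}$ are determined by the local system. The parabolic $\mu$-connection on $\overline{X}$ with the same filtered local system is a KMS structure at $\mu=\lambda_0^{-1}$.
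\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f\neq0$ be horizontal, and let $t$ be least such that $f(\iP_a)\subset\iP_{a+t}$ for all $a$. Some induced map $Gr_a\to Gr_{a+t}$ is nonzero, and it commutes with the residues. Hence $\fe(\cdot,u)=\fe(\cdot,u')$ identically, for some $u,u'$ of levels $a$ and $a+t$. By \eqref{pe} we have $u=u'$, so $t=0$.

(2) The kernel of $\fe(\lambda_1,\cdot)$ is a real line depending continuously on $\lambda_1$. For $\lambda_1$ near $\lambda_0$, the forms $\fp(\lambda_0,\cdot)$ and $\fp(\lambda_1,\cdot)$ are nonzero on this line and have the same sign. So the formula defines a change of levels, and Lemma \ref{change} applies.

(3) By Proposition \ref{RH}, the KMS condition says that the eigenvalues of $\gamma_i$ on $Gr^F_b$ are functions
$$
\omega_u(\lambda)=\exp\big(-2\pi\ii(\alpha/\lambda-a-\overline{\alpha}\lambda)\big)
\quad\mbox{with}\quad
b=b_u:=\re(\alpha/\lambda_0+\overline{\alpha}\lambda_0).
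$$
The function $\omega_u$ determines $u$ modulo $\zz\times\{0\}$. Hence $\iF_b$ is the kernel of $\prod_{b_u\leq b}(\gamma_i-\omega_u)^{\rk V}$. The substitution $\lambda\mapsto\mu$, $(a,\alpha)\mapsto(-a,\overline{\alpha})$ inverts $\omega_u$ and preserves $b_u$. So the condition is the same for $\overline{X}$.
\end{proof}

A \emph{twistor family} over an open subset of $\pp^1$ consists of a KMS family for $X$ on the first chart, a KMS family for $\overline{X}$ on the second, and an isomorphism between their local systems on the overlap. By Lemma \ref{kms}(3), the isomorphism respects the filtrations $\iF$ at every point. The fibers at $x$ glue to a vector bundle $V_x$. We write $V^{\lambda}$ for the parabolic connection obtained by restricting $(V,P^{\lambda})$ to the value $\lambda$, using $\overline{X}$ when $\lambda=\infty$. Exactness for twistor families means exactness for every $P^{\lambda_0}$.

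Apply Theorem \ref{prolong} to a tame harmonic bundle, and to the harmonic bundle on $\overline{X}$ with holomorphic structure $\partial$ and Higgs field $\varphi^{\dagger}$. Both give the flat connection $\partial+\overline{\partial}+\lambda^{-1}\varphi+\lambda\varphi^{\dagger}$. We obtain a twistor family $\Ee$ over $\pp^1$, with $\Ee_x=E_x\otimes\Oo$.

\begin{lemma}
\label{parallel}
Morphisms between the parabolic Higgs bundles of tame harmonic bundles are parallel and commute with $\varphi^{\dagger}$. In particular every $\Ee^{\lambda}$ is rigid.
\end{lemma}
\begin{proof}
For a nonzero morphism $f$, the function $\log|f|^2$ is plurisubharmonic, by \cite[Lemma 4.1]{hbnc} applied on discs. Since $|f|=O(\prod|z_i|^{-\epsilon})$ for all $\epsilon>0$, it extends plurisubharmonically to $Y$, so it is constant. The Weitzenb\"ock formula for $|f|^2$ now gives $\partial f=0$ and $[\varphi^{\dagger},f]=0$. This proves rigidity at $0$, and likewise at $\infty$. Elsewhere it is automatic.
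\end{proof}

\begin{proposition}
\label{prefsec}
A framed tame harmonic bundle defines a section $\rho:\pp^1\to M_{\rm DH}$.
\end{proposition}
\begin{proof}
The framed family $(\Ee,P^{\lambda_0})$ gives a section of $\Mtilde_{\rm Hod}(X)$ near $\lambda_0$. By Lemma \ref{kms}(2), the sections attached to $\lambda_0$ and $\lambda_0'$ are related at a common point $\lambda$ by the arrow
$$
(\fp(\lambda_0,u),\fe(\lambda,u))\mapsto\fp(\lambda_0',u).
$$
These arrows propagate to one another and satisfy the cocycle condition. The same holds for $\overline{X}$. At each $\lambda\in\Gm$ the two KMS structures have the same germ of filtered local system, and this supplies the arrows between the charts.
\end{proof}

Since the groupoid is \'etale, the germs of $\Mtilde_{\rm DH}$ along the local sections glue. This defines the coherent sheaves of algebras $A_n$ on $\pp^1$.

\section{Cohomology, deformations and tangent spaces}
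\label{seccoh}

\subsection{Admissible variations}
\label{secadm}

Let $V$ be a twistor family over $\pp^1$, and let $D_i^{\circ}$ be the part of $D_i$ lying on no other component. By Lemmas \ref{change} and \ref{kms}, the pieces $Gr_{\fp(\lambda_0,u),\fe(\lambda_0,u)}$ glue to a bundle $\psi_{i,u}V$ on $D_i^{\circ}\times\aaaa^1$. It carries the nilpotent part $N$ of the residue. The same holds on the other chart.

We abbreviate $\psi_{i,0}$ to $\psi_i$. At a point of $D_i^{\circ}$, with a choice of coordinates, Proposition \ref{RH} glues the two charts of $\psi_iV$ into a bundle on $\pp^1$. On the two charts $N$ equals $-\lambda\log\gamma_i/2\pi\ii$ and $\mu\log\gamma_i/2\pi\ii$ respectively. It is thus a map $N:\psi_iV\to\psi_iV\otimes\Oo(2)$.

An \emph{admissible variation of mixed twistor structure} is a twistor family $V$ over $\pp^1$ with a finite increasing filtration $W$ by twistor families, such that:
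\begin{enumerate}
\item[(A0)] each $Gr^W_kV$ is the family of a tame harmonic bundle, tensored with $\Oo(k)$;
\item[(A1)] the sequences $0\to W_{k-1}\to W_k\to Gr^W_k\to0$ are exact;
\item[(A2)] on both charts, each $(\psi_{i,u}V,W,N)$ has a relative monodromy filtration $M$ by subbundles.
\end{enumerate}
The last condition means that $NM_k\subset M_{k-2}$, and that $M$ induces on $Gr^W_j$ the monodromy filtration centered at $j$. This is the tame case of the definition in \cite[\S9.1]{MochizukiMTM}. Let $\srA$ be the category of these objects. We use the following facts.

The category $\srA$ is abelian, morphisms are strict for $W$, and $\srA$ is stable under tensor products and duals \cite[\S9.1]{MochizukiMTM}. It contains every MTS as a constant object, and $V\mapsto V_x$ is an exact functor to MTS. A short exact sequence in $\srA$ splits on $Gr^W$, since harmonic bundles form a semisimple category. By (A1) it is therefore an exact sequence of twistor families. Finally, at each point of $D_i^{\circ}$ the pair $(\psi_iV,M)$ is an MTS, and $N$ is a morphism of MTS. This follows from the limit mixed twistor theorem \cite[Chapter 12]{Mochizuki}, applied to $Gr^WV$.

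\subsection{Their cohomology}

Call $\lambda\in\Gm$ \emph{generic} for $V$ if, for each $i$, the distinct functions among $1$ and the $\omega_u$ occurring in $V$ take distinct values at $\lambda$. This excludes only a discrete subset of $\Gm$. Let $L$ denote the local system of $V^{\lambda}$. At a generic $\lambda$, the fiber of $\psi_iV$ is the unipotent part of $L$ near $D_i$. The first cohomology of $L$ on a small loop around $D_i$ is then $\coker N$, and we call the restriction of a class to this loop its \emph{residue}.

\begin{theorem}[Mochizuki]
\label{cohom}
There are functors $H^k$ from $\srA$ to MTS, with long exact sequences, having the following properties.
\begin{enumerate}
\item[(a)] Near $\lambda_0\in\aaaa^1$, the bundle $H^k(V)$ is the $k$-th relative hypercohomology of the logarithmic de Rham complex $P^{\lambda_0}_{\mathbf 0}V\otimes\Omega^{\bullet}_Y(\log D)$, and similarly on the other chart. At generic $\lambda$, these descriptions are glued by their identifications with $H^k(X,L)$.
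\item[(b)] At generic $\lambda$, we have $W_jH^0(V)=H^0(X,W_jL)$. The subspace $W_jH^1(V)$ is the image of the classes in $H^1(X,W_{j-1}L)$ whose residue along each $D_i$ is represented by an element of $M_{j-2}\psi_i(W_{j-1}V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We explain how this is read off from \cite{MochizukiMTM}. The object $V$ is a filtered smooth $\srR_{Y(\ast D)}$-triple $(\Mm',\Mm'',C)$. Here $\Mm''$ is the first chart, $\Mm'$ is the conjugate dual of the second, and $C$ is the glueing over $|\lambda|=1$. Mochizuki proves that
$$
V[\ast D]=(\Mm'[!D],\Mm''[\ast D],C[\ast D])
$$
is a mixed twistor $\mathcal D$-module, for a functorial filtration $\widetilde W$ extending $W$ (Chapters 5 and 10). He also proves that projective direct image is a cohomological functor on mixed twistor $\mathcal D$-modules (Chapter 7). Let $H^k(V)$ be the direct image of $V[\ast D]$ to a point in degree $k-d$, twisted by $\Oo(d)$. Then $W_jH^k(V)$ is the image of the cohomology of $\widetilde W_{j-k}$.

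(a) Let $V_0\srR\subset\srR$ be the ring of logarithmic operators. Near $\lambda_0$ one has by definition
$$
\Mm''[\ast D]=\srR\otimes_{V_0\srR}P^{\lambda_0}_{\mathbf 1}\Mm'',\qquad
\Mm'[!D]=\srR\otimes_{V_0\srR}P^{\lambda_0}_{<\mathbf 1}\Mm'.
$$
There are no higher Tor terms. Indeed, the graded complex of the logarithmic Spencer complex is the Koszul complex of the regular sequence of symbols $z_1\xi_1,\ldots,z_l\xi_l,\xi_{l+1},\ldots,\xi_d$. So the two de Rham complexes are quasi-isomorphic to the logarithmic de Rham complexes of $P_{\mathbf 0}\Mm''$ and $P_{<\mathbf 0}\Mm'$.

At generic values, the only integer that can be a residual eigenvalue of $\lambda^{-1}\nabla$ is $0$ in the first case and $1$ in the second. By \cite{Deligne} and duality, the two complexes compute the ordinary and the compactly supported cohomology of $X$ respectively. The glueing of the direct image is defined by integrating $C$. As in \cite{ranktwo}, at a generic point of the circle we may represent one of the two classes by a form with compact support in $X$. The pairing is then the Poincar\'e pairing, up to a normalizing monomial in $\lambda$ which depends only on $d$ and $k$. This monomial is constant, because both glueings give weight $k$ for trivial coefficients on an abelian variety. A constant factor does not affect the statement.

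(b) At generic $\lambda$, the module $\widetilde W_j$ gives, up to shift, a perverse subsheaf of the derived direct image of $L$ to $Y$. It has no subobject supported on $D$. Its local cohomology along the singular locus of $D$, which has codimension at least two, therefore vanishes in degrees $\leq2$. So this locus may be removed in computing $H^0$ and $H^1$. Along $D_i^{\circ}$ the filtration $\widetilde W$ is given by the formula of Steenbrink and Zucker \cite{SZ}; see \cite[Chapters 6, 7]{MochizukiMTM}. Namely, the stalk of $\widetilde W_j$ is the complex
$$
W_j\psi_iV\stackrel{N}{\longrightarrow}N(W_j\psi_iV)+M_{j-1}\cap W_j\psi_iV .
$$
This gives (b).
\end{proof}

We draw some consequences. All the hypercohomology sheaves in (a) are locally free, so they commute with base change. In degrees $0$ and $1$, the logarithmic de Rham complex of $P_{\mathbf 0}$ computes morphisms and extensions of parabolic connections, by the usual \v{C}ech calculation. Hence for $V,V'\in\srA$ and \emph{every} $\lambda\in\pp^1$,
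\begin{equation}
\label{ext}
H^k(V^{\ast}\otimes V')_{\lambda}=Ext^k(V^{\lambda},V'^{\lambda}),\qquad k=0,1 .
\end{equation}

In the same way, $H^0(V)$ is the sheaf of morphisms $\Oo\to V$, and $H^1(V)$ is the sheaf of local isomorphism classes of extensions of twistor families
$$
0\to V\to U\to\Oo\to0 .
$$
To see this, note that a parabolic extension over the germ at $\lambda_0$ is a KMS structure. By Lemmas \ref{change} and \ref{kms} and Proposition \ref{RH}, it gives an extension of twistor families near $\lambda_0$. Its classes, computed at different points or in different charts, agree because at generic points they are all the class of the extension of local systems.

By (b), if $V$ has weights $\geq j$ then $H^0(V)$ has weights $\geq j$ and $H^1(V)$ has weights $\geq j+1$. Evaluation is a morphism in $\srA$ from the constant object $H^0(V)$ to $V$. For a constant object $H$ and $k=0,1$, we have $H^k(V\otimes H)=H^k(V)\otimes H$ as MTS; this is seen by splitting $W$ on a generic fiber of $H$.

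Finally, given an extension $U$ as above, lift $1$ to a local section $e$ of $\psi_iU$ and take the class of $Ne$. This defines
$$
\res_i:H^1(V)\to\coker\big(N:\psi_iV\to\psi_iV\otimes\Oo(2)\big).
$$
At generic $\lambda$ it is the residue up to a scalar, so by (b) it is a morphism of MTS.

\subsection{Admissible extensions}

The last step of the next proof is the twistor form of an admissibility criterion in \cite{SZ}.

\begin{lemma}
\label{realize}
Let $V\in\srA$. Let $\xi:\Oo\to H^1(V)$ and $\varepsilon:V_x\to H^0(V)$ be morphisms of MTS, with $\varepsilon$ left inverse to evaluation. Then there is an exact sequence $0\to V\to U\to\Oo\to0$ in $\srA$ with class $\xi$, such that $\varepsilon$ extends to a morphism of MTS $\widetilde{\varepsilon}:U_x\to H^0(V)$.
\end{lemma}
\begin{proof}
The weights of $H^0(V/W_0V)$ and $H^1(V/W_0V)$ are positive, so $\xi$ lifts to a morphism into $H^1(W_0V)$. Also $\varepsilon$ maps $W_0V_x$ to $H^0(W_0V)$. A solution for $W_0V$ can be pushed out to $V$. We may therefore assume $V=W_0V$.

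Locally on $\pp^1$ there is an extension $U$ of twistor families with class $\xi$, and a linear map $\widetilde{\varepsilon}$ extending $\varepsilon$. The automorphisms of the extension are the sections of $H^0(V)$, and they act simply transitively on the choices of $\widetilde{\varepsilon}$. So the local pairs $(U,\widetilde{\varepsilon})$ are unique up to unique isomorphism, and they glue over $\pp^1$. Put $W_kU=W_kV$ for $k<0$, and $W_0U=U$. Then $\widetilde{\varepsilon}$ preserves $W$. It remains to prove that $U$ is admissible.

Put $V'=W_{-1}V$. The extension $U/V'$ of $\Oo$ by $Gr^W_0V$ has its class in $W_0H^1(Gr^W_0V)=0$. So it splits locally. The splittings form a torsor under the trivial bundle $H^0(Gr^W_0V)$, and since $H^1(\pp^1,\Oo)=0$ there is a global one. Thus $U$ is the pushout along $V'\to V$ of an extension $U'$ of $\Oo$ by $V'$, and it suffices to treat $U'$. The kernel of $H^1(V')\to H^1(V)$ is a quotient of $H^0(Gr^W_0V)$, so it has weight $0$. By strictness, the class of $U'$ lies in $W_0H^1(V')$.

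Conditions (A0) and (A1) are clear for $U'$, and (A2) needs checking only for $u=0$. Work on either chart. The sheaf
$$
\psi_iV'/(N\psi_iV'+M_{-2}\psi_iV')
$$
on $D_i^{\circ}\times\aaaa^1$ is locally free. Indeed, its fiber dimension is independent of $\lambda$ because $N$ is a morphism of MTS, and for $\lambda\neq0$ it is constant along $D_i^{\circ}$. Let $e\in\psi_iU'$ be a local lift of $1$. The class of $Ne$ in this sheaf vanishes for generic $\lambda$ by Theorem \ref{cohom}(b), so it vanishes identically. Hence we can choose $e$ locally with $Ne\in M_{-2}\psi_iV'$.

Since $V'$ has negative weights, $N:Gr^M_k\to Gr^M_{k-2}$ is injective on $\psi_iV'$ for $k\geq0$. So $e$ is unique modulo $M_0\psi_iV'$. Set $M_k\psi_iU'=M_k\psi_iV'$ for $k<0$, and $M_k\psi_iU'=M_k\psi_iV'+\Oo e$ for $k\geq0$. This is well defined, and it is the required relative monodromy filtration.
\end{proof}

\subsection{Universal objects}

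Fix a framed tame harmonic bundle, with twistor family $\Ee$. Let $\Ee_{\nu}$ be the families of its pairwise nonisomorphic irreducible summands. By Lemma \ref{parallel}, $Hom(\Ee^{\lambda}_{\nu},\Ee^{\lambda}_{\nu'})$ has dimension $\delta_{\nu\nu'}$ for $\lambda=0$. By \eqref{ext} the same holds for all $\lambda$.

Let $\srC^{\lambda}$ be the category of parabolic $\lambda$-connections which are iterated extensions of the $\Ee^{\lambda}_{\nu}$. It is abelian, and its simple objects are the $\Ee^{\lambda}_{\nu}$. This is an instance of a general fact \cite[1.2]{Ringel}: in an abelian category, the iterated extensions of objects with scalar endomorphisms and no nonzero maps between distinct ones form an exact abelian subcategory, with these as its simple objects. Here the ambient category consists of all periodic systems $\ba\mapsto P_{\ba}$ of sheaves with flat logarithmic $\lambda$-connection. Parabolic connections are closed under extension in it, because adapted frames can be lifted.

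Let $\srC^{\lambda}_n$ be the abelian subcategory of objects having a filtration of length $n$ with semisimple quotients. The functor $Z\mapsto Z_x$ is exact and faithful on $\srC^{\lambda}$.

\begin{proposition}
\label{universal}
For each $n\geq1$ there are $Q_n\in\srA$ and a morphism of MTS $q_n:\Oo\to(Q_n)_x$ with the following property. For every $\lambda\in\pp^1$ we have $Q_n^{\lambda}\in\srC^{\lambda}_n$, and evaluation at $q_n$ is an isomorphism
$$
Hom(Q_n^{\lambda},Z)\stackrel{\cong}{\longrightarrow}Z_x\qquad\mbox{for all }Z\in\srC^{\lambda}_n .
$$
\end{proposition}
\begin{proof}
Take $Q_1=\bigoplus\Ee_{\nu}\otimes(\Ee_{\nu})_x^{\ast}$, with $q_1$ the sum of the identity elements. Given $(Q_n,q_n)$, put
$$
H_{\nu}=H^1(Q_n^{\ast}\otimes\Ee_{\nu}),\qquad K=\bigoplus\Ee_{\nu}\otimes H_{\nu}^{\ast},\qquad V=Q_n^{\ast}\otimes K .
$$
The identity elements give a morphism $\xi:\Oo\to H^1(V)=\bigoplus H_{\nu}\otimes H_{\nu}^{\ast}$. Evaluation at $q_n$ gives $\varepsilon:V_x\to K_x$, and by induction it identifies $H^0(V)$ with $K_x$. Let $(U,\widetilde{\varepsilon})$ be given by Lemma \ref{realize}. Push out $U\otimes Q_n$ along $V\otimes Q_n\to K$. This gives an exact sequence in $\srA$
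$$
0\to K\to Q_{n+1}\to Q_n\to0
$$
with class $\xi$. The map $U_x\to(Q_{n+1})_x$, $e\mapsto e\otimes q_n-\widetilde{\varepsilon}(e)$, vanishes on $V_x$. It defines a morphism $q_{n+1}$ lifting $q_n$.

Now fix $\lambda$, and let $Z'\in\srC^{\lambda}$ be semisimple. By \eqref{ext} and the choice of $\xi$, the connecting map $Hom(K^{\lambda},Z')\to Ext^1(Q_n^{\lambda},Z')$ is bijective. Hence
$$
Hom(Q_{n+1}^{\lambda},Z')=Hom(Q_n^{\lambda},Z')=Z'_x,
$$
and the map $Ext^1(Q_n^{\lambda},Z')\to Ext^1(Q_{n+1}^{\lambda},Z')$ is zero.

The first fact shows, by induction on the length of $Z$, that evaluation $Hom(Q_{n+1}^{\lambda},Z)\to Z_x$ is injective. For surjectivity, write $Z\in\srC^{\lambda}_{n+1}$ as an extension of $Z''\in\srC^{\lambda}_n$ by a semisimple $Z'$. A vector $v\in Z_x$ determines a map $Q_n^{\lambda}\to Z''$. By the second fact this lifts to a map $Q_{n+1}^{\lambda}\to Z$. Adding a suitable map to $Z'$, we make it send $q_{n+1}$ to $v$.
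\end{proof}

\subsection{Identification with the formal neighborhood}

\begin{proof}[Proof of Theorem \ref{maintwistor}]
The section was constructed in Proposition \ref{prefsec}. Fix $n$, and let $\Lambda$ be the opposite algebra of $H^0(Q_n^{\ast}\otimes Q_n)$. It is an algebra in MTS, and it acts on $Q_n$ on the right. By Proposition \ref{universal}, $Q_n^{\lambda}$ is a projective generator of $\srC^{\lambda}_n$. So $Z\mapsto Z_x$ is an equivalence from $\srC^{\lambda}_n$ to finite dimensional $\Lambda_{\lambda}$-modules, with inverse $Q_n^{\lambda}\otimes_{\Lambda_{\lambda}}-$.

Suppose $V\in\srA$ has all its fibers $V^{\lambda}$ in $\srC^{\lambda}_n$. Then $H^0(Q_n^{\ast}\otimes V)\to V_x$ is a bijective morphism of MTS. Therefore
\begin{equation}
\label{action}
\mbox{the action $\Lambda\to End(V_x)$ is a morphism of MTS.}
\end{equation}
For $V=\Ee$, the framing turns this action into a morphism $\varrho:\Lambda\to\Mat_r(\Oo)$.

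\emph{The candidate.} Consider the algebra in MTS
$$
B'=\bigoplus_{k<n}{\rm Sym}^k(\Lambda\otimes\Mat_r^{\ast}),
$$
where products of degree $\geq n$ are zero. It comes with a tautological map $\tau:\Lambda\to\Mat_r(B')$. Let $B$ be the quotient of $B'$ by the equations saying that $\varrho+\tau$ is a unital algebra homomorphism. These equations are the images of morphisms of MTS from $\Lambda\otimes\Lambda\otimes\Mat_r^{\ast}$ and from $\Mat_r^{\ast}$. Hence $B$ is an augmented algebra in MTS, and in particular it is locally free. Define
$$
\Uu=Q_n\otimes_{\Lambda}B^r=\coker\big(Q_n\otimes\Lambda\otimes B^r\to Q_n\otimes B^r\big)\in\srA .
$$
This is a $B$-module with $\Uu_x=B^r$ and $\Uu/\fm_B\Uu=\Ee$, where $\fm_B$ is the augmentation ideal.

The pair $(\Uu,P^{\lambda_0})$ is a parabolic connection of rank $r$ over ${\rm Spec}\,B$. To see this, lift an adapted frame of $\Ee$ to $\Uu$, keeping its levels. The sequence $\fm_B\otimes\Uu\to\Uu\to\Ee\to0$ is exact on each $P_{\ba}$. By Nakayama's lemma, the appropriate monomial multiples of the lifts generate $P_{\ba}\Uu$ over $\Oo\otimes B$. They generate it freely, because $\Uu$ has rank $r\cdot\rk B$.

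We thus obtain classifying maps $A_n\to B$ locally on $\pp^1$. By Lemma \ref{kms}, the various $(\Uu,P^{\lambda_0})$ are related by the same changes of levels as those which define $\rho$. Here we use that the characterization in Lemma \ref{change} gives the same filtrations whether the base is ${\rm Spec}\,B$ or the $\lambda$-line. Likewise the two charts of $\Uu$ have the same framed filtered local system. So the local maps glue to a map $A_n\to B$ over $\pp^1$.

\emph{Comparison of the fibers.} Fix $\lambda$, and let $R$ be an artinian local $\cc$-algebra with $\fm_R^n=0$. A framed deformation of $\Ee^{\lambda}$ over $R$ lies in $\srC^{\lambda}_n$, by its $\fm_R$-adic filtration. Conversely, let $Z\in\srC^{\lambda}_n$ have an $R$-action and a framing $Z_x\cong R^r$, with reduction the framed object $\Ee^{\lambda}$. Then $Z$ is a deformation, by the argument with frames just given.

Framed deformations are therefore the same as homomorphisms $\Lambda_{\lambda}\to\Mat_r(R)$ lifting $\varrho$. These are represented by $B_{\lambda}$, with universal family $\Uu^{\lambda}$. By Proposition \ref{moduli} they are also represented by $(A_n)_{\lambda}$. So $A_n\to B$ is an isomorphism on every fiber. It is surjective by Nakayama's lemma. Since $B$ is locally free, the kernel is locally a direct summand of $A_n$, and its fibers vanish. Thus $A_n\cong B$, and the universal family is $\Uu$. This proves existence.

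\emph{Uniqueness.} Let $W'$ be another filtration on $A_n$ with the stated properties. By \eqref{action}, applied to the universal family, the generators $\Lambda\otimes\Mat_r^{\ast}\to(A_n,W')$ form a morphism of MTS. Hence the identity $(A_n,W)\to(A_n,W')$ is a morphism of MTS, and $W=W'$ by strictness. The same argument, applied to the family over $A_{n-1}$, shows that $A_n\to A_{n-1}$ is a morphism of MTS.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isosing}]
The fibers at $\lambda$ and $\lambda'$ are two fiber functors on the Tannakian category of MTS generated by $A_1,\ldots,A_n$. The tensor isomorphisms between them form a torsor under a complex algebraic group, so they exist. Restriction from $n+1$ to $n$ is surjective on them, because the map of Tannaka groups is surjective. A compatible sequence of such isomorphisms identifies the algebras $\varprojlim(A_n)_{\lambda}$ and $\varprojlim(A_n)_{\lambda'}$.
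\end{proof}

\subsection{The weights of the tangent bundle}

\begin{proof}[Proof of Theorem \ref{maintangent}]
Put $V=\Ee^{\ast}\otimes\Ee$, and take $n=2$ in the previous construction. Then $T_{\rho}$ is the MTS of derivations $\Lambda\to\Mat_r(\Oo)$ along $\varrho$. Inner derivations, which are the changes of framing, give a morphism $\Mat_r(\Oo)\to T_{\rho}$. The universal family is an extension of $\Ee$ by $\Ee\otimes T_{\rho}^{\ast}$ in $\srA$, so its class gives a morphism $T_{\rho}\to H^1(V)$. A first-order deformation is a self-extension. By \eqref{ext} we therefore have an exact sequence of MTS
$$
0\to H^0(V)\to\Mat_r(\Oo)\to T_{\rho}\to H^1(V)\to0 .
$$
The first term has rank $c$ by Lemma \ref{parallel}, and the last has positive weights. This proves (1), and shows that there are no negative weights.

We have $\psi_iV=\bigoplus_uEnd(\psi_{i,u}\Ee)$, the sum being over $u$ modulo $\zz\times\{0\}$. Its fiber at $\lambda=0$ is $\fl_i$, with $N={\rm ad}\,N_i$. Let $C_i$ be the target of $\res_i$. The composite $T_{\rho}\to C_i$ takes the variation of the graded residues modulo conjugation. Since $V$ is pure of weight $0$, the filtration $M$ is the monodromy filtration, and $M_{-1}$ is contained in the image of $N$. By Theorem \ref{cohom}(b), $W_1H^1(V)$ agrees at generic $\lambda$ with the common kernel of the $\res_i$. Both are sub-MTS, so they agree everywhere. This proves (2), and gives an injection of MTS
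\begin{equation}
\label{inject}
T_{\rho}/W_1T_{\rho}\hookrightarrow\bigoplus_iC_i .
\end{equation}

A Jordan block of ${\rm ad}\,N_i$ of size $k+1$ contributes to $\coker N$ one line, lying in $Gr^M_k$. With the twist by $\Oo(2)$, this gives
$$
Gr^W_{k+2}\Big(\bigoplus_iC_i\Big)\cong\Oo(k+2)^{b_k}.
$$
This proves (3). By the Clebsch-Gordan rule, the largest Jordan block of the ${\rm ad}\,N_i$ has size $2m-1$. So the weights are at most $2m$.

Now let $X$ be an open curve. The trace pairing with $H^0(V)$, summed over the punctures, is a morphism of MTS $\bigoplus_iC_i\to H^0(V)^{\ast}\otimes\Oo(2)$. At generic $\lambda$ we have the exact sequence
$$
H^1(X,L)\to\bigoplus_i(C_i)_{\lambda}\to H^2_c(X,L)\to H^2(X,L)=0 .
$$
Poincar\'e duality identifies its second map with the trace pairing. Hence the cokernel of \eqref{inject} is $\Oo(2)^c$, pure of weight $2$. The formulas of (4) follow.

It remains to prove smoothness. At a value of $\lambda$ generic for $\Ee$, each summand $L^{\omega}$ of the local system of $\Ee^{\lambda}$ has a single level. A change of levels then makes the filtrations trivial. So the germ of the fiber of $M_{\rm DH}$ at $\rho(\lambda)$ is a germ of $Hom(\pi_1(X,x),GL_r)$, which is smooth because the group is free. The surjections of vector bundles
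$$
{\rm Sym}^k(\fm/\fm^2)\to\fm^k/\fm^{k+1}
$$
are thus isomorphisms at one point of $\pp^1$, hence everywhere. The completion of $M_{\rm DH}$ along $\rho$ is therefore locally a power series algebra over $\Oo_{\pp^1}$, and $M_{\rm DH}\to\pp^1$ is smooth along $\rho$.
\end{proof}

\end{document}
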